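\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\begin{document}

\begin{center}{\Large\bf Spreading speeds for a diffusive epidemic model\\[2mm] with competing strains}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the spreading of $N$ strains of a disease which compete for sedentary hosts through an arbitrary cross-immunity matrix. We determine which strains spread, their exact speeds and the final size of the epidemic, for every $N$ and all parameters outside an explicit null set of ties. This is done on the line with periodic coefficients, and in every dimension with constant coefficients and isotropic diffusion. It removes the separation hypothesis of Ducasse and Nordmann, without which their selection rule can predict the wrong strains. We then show that no such theorem holds for anisotropic diffusion in the plane: there is a system with constant coefficients and compactly supported data in which a strain has no spreading speed. Both proofs rest on a cross-iteration of scalar upper and lower estimates in expanding cones.
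\end{quote}

\section{Introduction}

When several competitors enter a new territory, one wants to know which of them advance, in what order and how fast. This question goes back to Shigesada and Kawasaki \cite{SK}. With three or more competitors there is no comparison principle, and exact answers are rare. We study the question in the following situation.

A population of sedentary hosts occupies $\R^n$. At time $t=0$, $N$ strains of a disease appear in a bounded region. Infected hosts move at random. Exposure to one strain gives partial or total protection against the others, so each strain uses up hosts that the others need.

Let $I_k$ be the density of hosts infected by strain $k$, and $S_k$ the density of hosts still susceptible to it. Adding diffusion to the many-strain model of Gog and Grenfell \cite{GG}, without births, gives
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\partial_tS_k=-S_k\sum_{l=1}^Nb_{kl}I_l,&t>0,\ x\in\R^n,\\[1mm]
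\partial_tI_k=\D_kI_k+(\alpha_kS_k-\mu_k)I_k,\quad&t>0,\ x\in\R^n,\\[1mm]
S_k(0,x)=S_k^0(x),\quad I_k(0,x)=I_k^0(x),\quad&1\le k\le N,
\end{array}\right.
\end{equation}
where $\D_k=\nabla\cdot(D_k\nabla\,\cdot\,)$ and $\alpha_k=b_{kk}$. The coefficients $D_k,b_{kl},\mu_k,S_k^0$ are smooth and $\mathbb Z^n$-periodic. The matrices $D_k$ are symmetric positive definite, $b_{kl}\ge0$, and $\alpha_k,\mu_k,S_k^0>0$. Each $I_k^0\ge0$ is continuous, compactly supported and not identically zero.

The trace left by strain $k$ is $R_k(t,x)=\int_0^tI_k(s,x)\,ds$. We say that strain $k$ has {\it spreading speed} $c$ in the direction $e$ if, for every small $\delta>0$,
\[
\lim_{t\to\infty}\frac{X_k(t,e,\delta)}t=c,\qquad X_k(t,e,\delta)=\sup\big(\{0\}\cup\{r>0:\ R_k(t,re)\ge\delta\}\big).
\]

For $N=1$, the function $R_1$ solves a scalar equation of KPP type. This classical reduction \cite{Di,Th} gives the speed and the final size; see \cite{Ka} for homogeneous and \cite{DG} for periodic habitats. For $N\ge2$ the closest work is that of Ducasse and Nordmann \cite{DN}. They treat total cross-immunity with constant coefficients on the line,
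\[
\partial_tS=-S\sum_l\alpha_lI_l,\qquad \partial_tI_k=d_k\partial_{xx}I_k+(\alpha_kS-\mu_k)I_k .
\]
They give each strain the KPP speed $2\sqrt{d_k(\alpha_kS-\mu_k)}$ in the state $S$ left by the previous waves, and show that the fastest strain forms the next wave. We call this the {\it local rule}. Their proof needs an extra hypothesis, that the speeds are well separated. To our knowledge the general case has remained open.

The obstruction is nonlocal pulling: a slow front can be accelerated by its own exponentially small tail, which lives in better conditions far ahead. This effect was analysed by Holzer and Scheel \cite{HS} and by Girardin and Lam \cite{GL} for two species, and by Liu, Liu and Lam \cite{LLL} for a class of three-species systems. Lam and Yu \cite{LY} computed the speed of a scalar equation in a prescribed shifting environment, and our formulas have the same form as theirs. In (\ref{1.1}), however, the environment is produced by the solution. We refer to \cite{LWY} for a recent survey, and to \cite{SX} for $N$ competitors with a common competition term, where only one front forms.

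We give two answers. Under the assumption
\begin{quote}
{\bf (H)} either $n=1$, or all coefficients are constant and $D_k=d_k\,{\rm Id}$,
\end{quote}
all speeds exist and are given by a finite recursion, unless two strains tie (Theorem \ref{th4.1}). Without (H), speeds need not exist, even for constant coefficients in the plane (Theorem \ref{th6.1}). Thus the shape theorem of G\"artner and Freidlin \cite{GF} has no counterpart for (\ref{1.1}). For scalar KPP equations, the known failures of this kind need slowly decaying data \cite{HN} or nonperiodic coefficients \cite{GGN}.

Our method comes from the work of Wang and Zhang \cite{WZ} on a prey-predator model with two free boundaries. In their cross-iteration scheme \cite[Theorem 4.4]{WZ}, a lower bound for one species in a cone yields, through an exponential barrier, an upper bound for the other in a slightly smaller cone, and this yields a new lower bound. They also let a species escape by means of a compactly supported lower solution which travels where its enemy is absent \cite[Theorem 5.3]{WZ}. We iterate these two steps on exponential decay rates as well as on densities. Under (H) the iteration moves inward, one front at a time, and stops. In the plane it can be made to run around a cycle for ever.

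Section 2 contains the uniform estimates. In Section 3 we recall some scalar results and define the recursion. Section 4 gives the long time behavior under (H), and Section 5 makes it explicit for constant coefficients. The example in the plane is built in Section 6. Section 7 discusses the results and their limits.

\section{Existence and uniform estimates of the global solution}

Local existence and uniqueness are standard. Since $0<S_k\le S_k^0$, each $I_k$ solves a linear equation with a bounded potential. Hence the solution is global, $I_k>0$ for $t>0$, and
\begin{equation}\label{2.1}
S_k=S_k^0\exp\Big(-\sum_lb_{kl}R_l\Big).
\end{equation}
In particular $S_k$ decreases and $R_k$ increases in $t$. The local maximum principle and the Harnack inequality \cite{Li} give, for $t\ge1$ and $\tau\ge1$,
\begin{align}
I_k(t,x)&\le C\int_{t-1}^t\int_{B_1(x)}I_k,\label{2.2}\\
I_k(t+\tau,x')&\ge I_k(t,x)\exp\big\{-C\big(\tau+|x-x'|^2/\tau\big)\big\}.\label{2.3}
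\end{align}
Here $C$ depends only on $n$, $D_k$ and a bound for the potential.

\begin{lem}\label{l2.1}
Fix $k$ and $T\ge0$. Set $r(t,x)=R_k(T+t,x)-R_k(T,x)$ and
\[
E(t,x)=\exp\Big(-\sum_{l\ne k}b_{kl}\big[R_l(T+t,x)-R_l(T,x)\big]\Big).
\]
Then $\partial_tr=\D_kr-\mu_kr+I_k(T,\cdot)+F$, where
\begin{equation}\label{2.4}
E\,S_k(T,\cdot)(1-{\rm e}^{-\alpha_kr})\le F\le S_k(T,\cdot)(1-{\rm e}^{-\alpha_kr}).
\end{equation}
Moreover, $R_k$ and $I_k$ are bounded by a constant depending only on the coefficients and on $\max I_k^0$.
\end{lem}

{\bf Proof}. Integrate the equation of $I_k$ over $(T,T+t)$. This gives the equation of $r$, with
\[
F=\int_T^{T+t}\alpha_kS_kI_k\,ds=S_k(T,\cdot)\int_0^tE\,\alpha_k{\rm e}^{-\alpha_kr}\,\partial_sr\,ds .
\]
As $E\le1$ is nonincreasing in time, (\ref{2.4}) follows. Taking $T=0$, the maximum principle gives $R_k\le(\max S_k^0+\max I_k^0)/\min\mu_k$. Then (\ref{2.2}) bounds $I_k$ for $t\ge1$, and the bound for $t\le1$ is clear. \hfill$\Box$

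\medskip
To measure how small $I_k$ can be along a ray, we define
\[
\omega_k(y)=\limsup_{t\to\infty}\Big(-\frac1t\log\min_{|x|=yt}I_k(t,x)\Big),\qquad y>0 .
\]
By Lemma \ref{l2.1} and (\ref{2.3}), $0\le\omega_k(y)\le C(1+y^2)$. If $|y-y'|\le\ep\le1$, then (\ref{2.3}) with $\tau=\ep t$ gives $(1+\ep)\omega_k(y')\le\omega_k(y)+C(1+y')^2\ep$. Hence $\omega_k$ is continuous.

\section{Preliminaries}

Assume (H) in Sections 3--5. When $n\ge2$, ``periodic'' will mean constant.

Let $\sigma>0$ be smooth and periodic, $p\in\R$ and $|e|=1$. There is a unique number $H(p)=H_k(p;\sigma)$ for which
\begin{equation}\label{3.1}
\partial_t\psi=\D_k\psi+(\alpha_k\sigma-\mu_k)\psi
\end{equation}
has a solution $\psi_{p,e}={\rm e}^{-p\,x\cdot e+H(p)t}\phi_{p,e}(x)$ with $\phi_{p,e}$ positive and periodic. This periodic principal eigenvalue is independent of $e$ and nondecreasing in $\sigma$. It is analytic, even, strictly convex and superlinear in $p$, and $\phi_{p,e}$ can be chosen smooth in $p$ (see \cite{BH,GF}). For constant coefficients $H(p)=d_kp^2+\alpha_k\sigma-\mu_k$.

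Next consider
\begin{equation}\label{3.2}
\partial_tr=\D_kr+\sigma(1-{\rm e}^{-\alpha_kr})-\mu_kr .
\end{equation}

\begin{prop}[\cite{BHR}]\label{p3.1}
The principal Dirichlet eigenvalue of $\D_k+\alpha_k\sigma-\mu_k$ in $B_\ell$ increases to $H_k(0;\sigma)$ as $\ell\to\infty$. If $H_k(0;\sigma)>0$, then $(\ref{3.2})$ has exactly one positive bounded steady state $r_k[\sigma]$. It is periodic, and solutions starting from large constants decrease to it.
\end{prop}

Since $z{\rm e}^{-z}<1-{\rm e}^{-z}$ for $z>0$, the function $r_k[\sigma]$ is a strict periodic upper solution of (\ref{3.1}) with $\sigma$ replaced by $\sigma{\rm e}^{-\alpha_kr_k[\sigma]}$. Therefore
\begin{equation}\label{3.3}
H_k\big(0;\sigma{\rm e}^{-\alpha_kr_k[\sigma]}\big)<0 .
\end{equation}

\begin{lem}\label{l3.1}
If $H_k(0;\sigma)\le0$, every bounded nonnegative stationary lower solution $r$ of $(\ref{3.2})$ is zero.
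\end{lem}

{\bf Proof}. Let $\phi=\phi_{0,e}$ and $u=r/\phi$. For some $\kappa>0$,
\[
\phi^{-2}\nabla\cdot(\phi^2D_k\nabla u)\ge\frac\sigma\phi\big(\alpha_kr-1+{\rm e}^{-\alpha_kr}\big)-H_k(0;\sigma)u\ge\kappa u^2 .
\]
By comparison, $u\le U(t)$ for all $t$, where $U'=-\kappa U^2$ and $U(0)=\sup u$. Let $t\to\infty$. \hfill$\Box$

\medskip
We now define the recursion. Start from $c_0=\infty$, $R_k^0=0$ and $\lambda_{k,0}=\infty$. At stage $j\ge0$ put
\[
S_k^j=S_k^0\exp\Big(-\sum_lb_{kl}R_l^j\Big),\qquad H_{k,j}=H_k(\,\cdot\,;S_k^j),\qquad \A_j=\{k:\ H_{k,j}(0)>0\}.
\]
If $\A_j=\emptyset$, we stop and set $m=j$, $c_{m+1}=0$. Otherwise we define, for $k\in\A_j$,
\begin{equation}\label{3.4}
c_{k,j}=\inf_{0<p<\lambda_{k,j}}\frac{H_{k,j}(p)}p,\qquad W_{k,j}(y)=\sup_{0<p<\lambda_{k,j}}\big(py-H_{k,j}(p)\big),\qquad c_{j+1}=\max_{k\in\A_j}c_{k,j}.
\end{equation}
If the maximum is attained twice, we say that there is a {\it tie}. If it is attained only at $k_{j+1}$, we put
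\[
R^{j+1}_k=r_k[S_k^j]\ \ \text{for } k=k_{j+1},\qquad R_k^{j+1}=R_k^j\ \ \text{for } k\ne k_{j+1}.
\]
Finally, for $k\in\A_{j+1}$ we let $\lambda_{k,j+1}$ be the smallest positive root $p$ of
\begin{equation}\label{3.5}
p\,c_{j+1}-H_{k,j+1}(p)=W_{k,j}(c_{j+1}).
\end{equation}

\begin{lem}\label{l3.2}
{\rm(i)} If there is no tie, the recursion is well defined, $m\le N$, the strains $k_1,\dots,k_m$ are distinct, and $c_1>\dots>c_m>0$.

{\rm(ii)} Replace each $\mu_k$ by $\mu_k+\nu_k$ with constants $\nu_k>0$. The set of $\nu\in(0,\infty)^N$ for which a tie occurs has measure zero.
\end{lem}

{\bf Proof}. (i) By (\ref{3.3}), $\A_{j+1}\subset\A_j\setminus\{k_{j+1}\}$. Let $k\in\A_{j+1}$. Since $c_{k,j}<c_{j+1}$, the right side of (\ref{3.5}) is positive. The left side is negative at $p=0$. Since $H_{k,j+1}\le H_{k,j}$, the left side is at least the right side at the point where the supremum $W_{k,j}(c_{j+1})$ is reached. So the root exists, and
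\[
0<c_{k,j+1}\le H_{k,j+1}(\lambda_{k,j+1})/\lambda_{k,j+1}<c_{j+1}.
\]

(ii) Suppose that the first tie occurs at stage $j$ and involves strain $k$. The numbers $c_1,\dots,c_j$, the functions $R_l^i$ $(i\le j)$ and the speeds $c_{l,j}$ $(l\ne k)$ are those of the system without strain $k$. So they do not depend on $\nu_k$. Neither does $\lambda_{k,j}$, because $\nu_k$ cancels in (\ref{3.5}). Hence $c_{k,j}$ is strictly decreasing in $\nu_k$, and the tie occurs for at most one value of $\nu_k$. Fubini's theorem gives the result. \hfill$\Box$

\medskip
The last lemma provides the travelling lower solution.

\begin{lem}\label{l3.3}
Let $J\subset(0,\infty)$ be an open interval, and suppose that $S_k-\sigma\to0$ uniformly in $at\le|x|\le bt$ as $t\to\infty$, whenever $[a,b]\subset J$. Write $H=H_k(\,\cdot\,;\sigma)$. If $y<y'$ belong to $J$, $0<s<1$, $p\ge0$ and $y=sy'+(1-s)H'(p)$, then
\[
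\omega_k(y)\le s\,\omega_k(y')+(1-s)\big(pH'(p)-H(p)\big).
\]
\end{lem}

{\bf Proof}. Let $|e|=1$, $\psi=\psi_{p,e}$, and let $\eta>0$ be small and $T$ large. Put
\[
Y(t)=\big(sy'T+H'(p)(t-sT)\big)e,\qquad sT\le t\le T .
\]
Then $Y(T)=yTe$ and $|Y(t)|/t\in[y,y']$. In the tube $|x-Y(t)|\le\eta T$ we therefore have $\alpha_kS_k\ge\alpha_k\sigma-\eta$.

There is a periodic $\zeta$ such that, with $\xi=x-Y(t)+\zeta(x)$, each component of $\psi\xi$ solves (\ref{3.1}). For constant coefficients $\zeta=0$; for $n=1$, differentiate $\psi_{p,e}$ in $p$. It follows that
\[
(\partial_t-\D_k-\alpha_k\sigma+\mu_k)(\psi|\xi|^2)=-2\psi\sum_i\nabla\xi_i\cdot D_k\nabla\xi_i\ge-C_1\psi .
\]
Hence
\[
z=\psi\,{\rm e}^{-\eta(t-sT)}\big(\eta^2T^2/4-|\xi|^2-C_1(t-sT)\big)
\]
is a lower solution of (\ref{3.1}) with the potential lowered by $\eta$, while $I_k$ is an upper solution in the tube. On the lateral boundary $z<0$.

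Apply (\ref{2.3}) from the point $\big((s-\eta)T,\,(s-\eta)Ty'e\big)$. On the bottom of the tube we obtain $I_k\ge\exp\{-sT\omega_k(y')-C\eta T\}$, with $C$ independent of $\eta$. There we also have $z\le CT^2{\rm e}^{p\eta T}\psi(sT,Y(sT))$. At the point $(T,Y(T))$ the bracket in $z$ exceeds $1$. The comparison principle now gives
\[
I_k(T,yTe)\ge\exp\big\{-sT\omega_k(y')-(1-s)T\big(pH'(p)-H(p)\big)-C'\eta T\big\},
\]
uniformly in $e$, with $C'$ independent of $\eta$. Let $T\to\infty$ and then $\eta\to0$. \hfill$\Box$

\section{Long time behavior and asymptotic spreading speeds}

\begin{theo}\label{th4.1}
Assume {\rm(H)}, and that there is no tie. For $0\le j\le m$, $c_{j+1}<a<b<c_j$ and every $k$,
\begin{equation}\label{4.1}
\lim_{t\to\infty}\ \sup_{at\le|x|\le bt}\big(|R_k-R_k^j|+|S_k-S_k^j|+I_k\big)=0 .
\end{equation}
Moreover, $R_k(\infty,x)-R_k^m(x)\to0$ as $|x|\to\infty$. In particular, strain $k_j$ has spreading speed $c_j$ in every direction, and all other strains have speed $0$.
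\end{theo}

{\bf Proof}. Say that $Q_j(c)$ holds if
\[
R_k(|x|/c,\,x)-R_k^j(x)\to0\quad\text{as }|x|\to\infty,\ \text{ for every }k.
\]
If $Q_j(c)$ holds for all $c$ in an open interval $J$, then (\ref{4.1}) holds for $[a,b]\subset J$. This follows from the monotonicity of $R_k$ in $t$, together with (\ref{2.1}) and (\ref{2.2}). We prove three statements by induction on $j$.
\begin{itemize}
\item[$(P_j)$] $Q_j(c)$ holds for all $c$ in some interval $(\tilde c,c_j)$.
\item[$(U_j)$] For $k\in\A_j$, $0<p<\lambda_{k,j}$, $\ep>0$ and $c<c_j$, there is $C$ such that
\[
I_k(t,x)\le C{\rm e}^{-p|x|+(H_{k,j}(p)+\ep)t}\quad\text{for }|x|\le ct .
\]
\item[$(L_j)$] For $k\in\A_j$ and $c_{j+1}\le y<c_j$, we have $\omega_k(y)\le W_{k,j}(y)$.
\end{itemize}
Comparison with $\psi_{p,e}$ for $\sigma=S_k^0$ gives $I_k\le C{\rm e}^{-p|x|+H_{k,0}(p)t}$ for all $k$ and $p>0$. This proves $(P_0)$ and $(U_0)$. Now assume $(P_j)$ and, if $j\ge1$, also $(U_{j-1})$ and $(L_{j-1})$.

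\medskip
{\it Step 1: Proof of $(U_j)$ for $j\ge1$}. Fix $k,p,\ep,c$. By the definition of $\lambda_{k,j}$, there is $p'\in(0,\lambda_{k,j-1})$ with
\[
pc_j-H_{k,j}(p)<p'c_j-H_{k,j-1}(p').
\]
Take $b\in(c,c_j)$ so close to $c_j$ that $Q_j(b)$ holds and this inequality remains true with $b$ in place of $c_j$. By $(U_{j-1})$,
\[
I_k\le C{\rm e}^{-(pb-H_{k,j}(p))t}\quad\text{on }|x|=bt .
\]
By $Q_j(b)$ and the monotonicity of $S_k$, there is $L$ such that $\alpha_kS_k\le\alpha_kS_k^j+\ep$ for $L\le|x|\le bt$. In this region $M{\rm e}^{\ep t}\psi_{p,e}$, built with $\sigma=S_k^j$, is an upper solution. For large $M$ it exceeds $I_k$ on $|x|=bt$. It also exceeds $I_k$ for $|x|\le L$, because $I_k$ is bounded and $H_{k,j}(p)>0$. Apply the comparison principle and choose $e=x/|x|$.

\medskip
{\it Step 2: Strains outside $\A_j$ contribute nothing more}. We claim that
\begin{equation}\label{4.2}
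R_k(\infty,x)-R_k^j(x)\to0\quad\text{as }|x|\to\infty,\qquad k\notin\A_j .
\end{equation}
Take $b\in(\tilde c,c_j)$ and $|x_\nu|\to\infty$. Let $T_\nu=|x_\nu|/b$, and let $z_\nu\in\mathbb Z^n$ be nearest to $x_\nu$. By $(P_j)$, locally uniformly in $x$,
\[
S_k(T_\nu,z_\nu+x)\to S_k^j(x),\qquad I_k(T_\nu,z_\nu+x)\to0 .
\]
Set $r_\nu(x)=R_k(\infty,z_\nu+x)-R_k(T_\nu,z_\nu+x)$. Letting $t\to\infty$ in Lemma \ref{l2.1}, we see that $r_\nu$ and $\D_kr_\nu$ are uniformly bounded. So a subsequence converges locally uniformly. By (\ref{2.4}), the limit is a stationary lower solution of (\ref{3.2}) with $\sigma=S_k^j$. It vanishes by Lemma \ref{l3.1}. Together with $Q_j(b)$, this proves (\ref{4.2}).

\medskip
{\it Step 3: The plateau}. Let $k\in\A_j$ and $c_{k,j}<c<b<c_j$, with $b>\tilde c$. Choose $p<\lambda_{k,j}$ and $\ep>0$ with $H_{k,j}(p)+\ep<pc$. By $(U_j)$, $I_k(t,x)$ is exponentially small in $|x|$ for $|x|/b\le t\le|x|/c$. Hence
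\begin{equation}\label{4.3}
R_k(|x|/c,\,x)-R_k^j(x)\to0\quad\text{as }|x|\to\infty,\qquad k\in\A_j,\ \ c_{k,j}<c<c_j .
\end{equation}
By (\ref{4.2}) and (\ref{4.3}), $Q_j(c)$ holds for all $c\in(c_{j+1},c_j)$. This gives (\ref{4.1}). If $j=m$, then (\ref{4.2}) applies to every strain and the proof is complete. Suppose from now on that $j<m$.

\medskip
{\it Step 4: Proof of $(L_j)$}. Write $H=H_{k,j}$, $\lambda=\lambda_{k,j}$ and $v=H'(\lambda)$, with $v=\infty$ if $j=0$. By Step 3, Lemma \ref{l3.3} applies with $J=(c_{j+1},c_j)$. Let $y\in J$.

If $y\le v$, fix $y'\in(y,c_j)$ and let $s\to0$ in Lemma \ref{l3.3}. The corresponding $p$ tends to the root $p_*\le\lambda$ of $H'(p_*)=y$. So $\omega_k(y)\le p_*y-H(p_*)\le W_{k,j}(y)$.

If $y>v$, then $j\ge1$. Take $p=\lambda$ and $s=(y-v)/(y'-v)$, and let $y'\to c_j$. By $(L_{j-1})$ and (\ref{3.5}), $\omega_k(c_j)\le\lambda c_j-H(\lambda)$. As $\omega_k$ is continuous, we obtain, with $s=(y-v)/(c_j-v)$,
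\[
\omega_k(y)\le s\big(\lambda c_j-H(\lambda)\big)+(1-s)\big(\lambda v-H(\lambda)\big)=\lambda y-H(\lambda)\le W_{k,j}(y).
\]
The case $y=c_{j+1}$ follows by continuity.

\medskip
{\it Step 5: Proof of $(P_{j+1})$}. Let $k=k_{j+1}$, so that $R_k^j=0$. As there is no tie, we can take $c'\in(0,c_{j+1})$ larger than $c_{l,j}$ for all $l\in\A_j\setminus\{k\}$. Fix $c'<c<c_{j+1}<b<c_j$ and $|x_\nu|\to\infty$. Let $z_\nu$ be as in Step 2, and put
\[
T_\nu=|x_\nu|/b,\qquad t_\nu=|x_\nu|/c_{j+1},\qquad T_\nu'=|x_\nu|/c .
\]
Fix any $\ell>0$. By (\ref{4.2}) and (\ref{4.3}), $R_l-R_l^j\to0$ uniformly on $[T_\nu,T'_\nu]\times B_\ell(z_\nu)$ for $l\ne k$. By Step 3, $R_k(T_\nu,\cdot)$ and $I_k(T_\nu,\cdot)$ tend to zero uniformly on $B_\ell(z_\nu)$. So Lemma \ref{l2.1} and parabolic estimates show that, along a subsequence,
\[
R_k(T'_\nu+t,\,z_\nu+x)\to r(t,x)\quad\text{locally uniformly in }(-\infty,0]\times\R^n,
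\]
where $r$ is a bounded solution of (\ref{3.2}) with $\sigma=S_k^j$. It is nondecreasing in $t$, so $r(-\infty,\cdot)$ is a steady state.

Suppose that $r(-\infty,\cdot)\equiv0$. By Proposition \ref{p3.1}, choose $\ell>\sqrt n$ and $\eta>0$ so that $\D_k+\alpha_kS_k^j-\mu_k-\eta$ has a principal Dirichlet eigenvalue $h>0$ in $B_\ell$. Since $R_k$ is monotone in $t$, there is $\tau>0$ such that, for large $\nu$,
\[
\alpha_kS_k\ge\alpha_kS_k^j-\eta\quad\text{on }[T_\nu,T_\nu'-\tau]\times B_\ell(z_\nu).
\]
By $(L_j)$, $\omega_k(c_{j+1})\le W_{k,j}(c_{j+1})\le0$. With (\ref{2.3}), this gives $I_k(t_\nu+1,\cdot)\ge{\rm e}^{-o(t_\nu)}$ on $B_\ell(z_\nu)$. Comparison with the Dirichlet eigenfunction yields
\[
I_k(T'_\nu-\tau,z_\nu)\ge\exp\{h(T'_\nu-t_\nu)-o(t_\nu)\}\to\infty ,
\]
which contradicts Lemma \ref{l2.1}.

Therefore $r(-\infty,\cdot)$ is positive, and equals $R_k^{j+1}$ by Proposition \ref{p3.1}. So $r\ge R_k^{j+1}$. Comparison with solutions starting from a large constant in the remote past gives $r\le R_k^{j+1}$. Hence $Q_{j+1}(c)$ holds for all $c\in(c',c_{j+1})$. This closes the induction. \hfill$\Box$

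\section{Explicit speeds for constant coefficients}

Let the coefficients be constant, and put
\[
s_{k,j}=2\sqrt{d_k(\alpha_kS_k^j-\mu_k)},\qquad v_{k,j}=2d_k\lambda_{k,j},\qquad k\in\A_j .
\]
Thus $s_{k,j}$ is the speed used by the local rule. From
\[
4d_k\big(pc-H_{k,j}(p)\big)=c^2-(c-2d_kp)^2-s_{k,j}^2
\]
we obtain the following form of (\ref{3.4}) and (\ref{3.5}).

\begin{theo}\label{th5.1}
Assume {\rm(H)} with constant coefficients, and that there is no tie. The speeds in Theorem $\ref{th4.1}$ are $c_{j+1}=\max_{k\in\A_j}c_{k,j}$, where $v_{k,0}=\infty$ and
\[
v_{k,j}=c_j-\sqrt{(c_j-v_{k,j-1})_+^2+s_{k,j-1}^2-s_{k,j}^2},\qquad
c_{k,j}=\begin{cases}s_{k,j},&v_{k,j}\ge s_{k,j},\\[1mm]\dfrac{v_{k,j}^2+s_{k,j}^2}{2v_{k,j}},&v_{k,j}<s_{k,j}.\end{cases}
\]
\end{theo}

So $c_{k,j}\ge s_{k,j}$, with equality exactly when $v_{k,j}\ge s_{k,j}$. If $v_{k,j-1}\ge s_{k,j-1}$ and $s_{k,j-1}+s_{k,j}\le c_j$, then
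\[
(c_j-v_{k,j})^2\le(c_j-s_{k,j-1})^2+s_{k,j-1}^2-s_{k,j}^2\le(c_j-s_{k,j})^2 ,
\]
and so $v_{k,j}\ge s_{k,j}$. This recovers the local rule for well separated speeds.

\medskip
{\bf Example}. The local rule can select the wrong strains. Take total cross-immunity, that is, $b_{kl}=\alpha_l$ and $S_k^0=1$. Write $\theta_k=\mu_k/\alpha_k$ and $a_k=4d_k\alpha_k$. A wave of strain $k$ lowers the susceptible density from $S$ to the root $S'<\theta_k$ of $S-S'=\theta_k\log(S/S')$. Choose
\[
\theta_1=\frac1{2\log2},\quad a_1=\frac1{1-\theta_1};\qquad\theta_2=\frac14,\quad a_2=0.72;\qquad\theta_3=\frac25,\quad a_3=1.62 .
\]
Strain 1 goes first, with $c_1=1$, and leaves $S=1/2$. Then $s_{2,1}^2=0.18>s_{3,1}^2=0.162$. The local rule predicts that strain 2 comes next and leaves $S\approx0.102$, so that strain 3 never spreads.

In fact $v_{2,1}=0.4$ and $v_{3,1}=0.1$, so $c_{2,1}=0.425$ and $c_{3,1}=0.86$. Strain 3 comes second, with speed $0.86$, and leaves $S\approx0.314$. Strain 2 follows with speed $\approx0.215$ and leaves $S\approx0.195$.

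\section{Nonexistence of spreading speeds in the plane}

\begin{theo}\label{th6.1}
Let $n=2$. There exist $N$, constant coefficients, compactly supported initial data, a strain $k$ and a direction $e$ such that, for all small $\delta>0$,
\[
\liminf_{t\to\infty}\frac{X_k(t,e,\delta)}t\le\frac1{10},\qquad\limsup_{t\to\infty}\frac{X_k(t,e,\delta)}t\ge\frac9{10}.
\]
\end{theo}

We use five strains called {\it relays}, indexed by $i\in\mathbb Z/5\mathbb Z$, and many {\it background} strains. The backgrounds slow each relay down except in a narrow notch. A relay which advances in its notch spreads sideways and closes the notch of the next relay. The use of an odd ring of inhibitions is borrowed from the repressilator \cite{EL}, and the phases lengthen geometrically as in the cycle of May and Leonard \cite{ML}.

\medskip
{\bf Proof}. {\it Step 1: The relays}. Let $K\ge200$ be an absolute constant, fixed in Step 3. Set
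\[
\ep=\frac1{100K^3},\qquad\vartheta=\ep^2,\qquad\mu=\frac{\vartheta^6}{12},\qquad\beta=\frac{\vartheta^3}{150},\qquad\varphi=\frac\pi M\le\frac\beta{20},
\]
where $M$ is a large integer. For $i\in\mathbb Z$, let $z_i=(\cos\frac{i\pi}5,\sin\frac{i\pi}5)$, and let $T_i$ be the linear map with
\[
T_iz_i=(1,0),\qquad T_iz_{i+1}=(3/4,\beta).
\]
We always describe relay $i$ in its own coordinates $y=T_ix$. All initial data will be even, so the solution is even and the relation $T_{i+5}=-T_i$ is harmless. In its own coordinates, relay $i$ is given $\D_i=\frac14\Delta$, $S_i^0=1$, $\alpha_i=1$ and $\mu_i=\mu$.

Since $z_{i+2}=2\cos(\frac\pi5)z_{i+1}-z_i$, the map $P=T_iT_{i+1}^{-1}$ is independent of $i$, and
\[
Py=\big(\tfrac34y_1-a_1y_2/\beta,\ \ \beta y_1+a_2y_2\big),\qquad a_2=2\cos\tfrac\pi5-\tfrac34\in(0,1),\quad a_1=1-\tfrac34a_2\in(0,0.35).
\]
Define the notch $\N$ and the cone $\mathcal C$ by
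\[
\N=\{1-2\ep\le|y|\le\tfrac54,\ \ |y_2|\le\varphi|y_1|\},\qquad\mathcal C=\{|y_2|\le\tfrac32\beta|y_1|\}.
\]
The formula for $P$ gives
\begin{align}
&|Py|\ge|y_1|/5&&\text{for }y\in\mathcal C,\label{6.1}\\
&0.65\le(Py)_1\le0.96,\quad0<(Py)_2\le1.44\,\beta(Py)_1&&\text{for }y\in\N,\ y_1>0.\label{6.2}
\end{align}

{\it Step 2: The backgrounds}. Consider the open disc of radius $1-\frac32\ep$ and the $M-1$ open ellipses with semi-axes $2$ and $\varphi$ whose long axes make the angles $\varphi,2\varphi,\dots,(M-1)\varphi$ with the $y_1$-axis. All are centred at $0$. These $M$ sets have three properties.
\begin{itemize}
\item They cover the compact set $\{|y|\le1-2\ep\}\cup\{|y|\le\frac54,\ |y_2|\ge\varphi|y_1|\}$. Indeed, a point of the second part makes an angle at most $\varphi/2$ with some long axis, and $(\frac54)^2(\frac14+\frac14)<1$.
\item After dilation by $1.01$, at most six of them contain a given point with $|y|\ge\frac12$. Indeed, the point must make an angle less than $2.1\varphi$ with the long axis.
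\item They have positive distance from the half-line $\{y_1\ge1-\ep,\ y_2=0\}$. For the ellipses this follows from $(1-\ep)^2(\frac14\cos^2\varphi+\varphi^{-2}\sin^2\varphi)>1.1$.
\end{itemize}
For each relay $i$ and each such set $\mathcal E$, introduce a strain $l$ with $S_l^0=1$, $\alpha_l=2$, $\mu_l=1$ and $\{x\cdot D_l^{-1}x<4\}=T_i^{-1}\mathcal E$. No other strain affects it. Fix even initial data for it. After a linear change of variables, Theorem \ref{th4.1} with $N=1$ shows that it spreads over $tT_i^{-1}\mathcal E$ and leaves behind $R_l\approx r_*$, the positive root of $1-{\rm e}^{-2r}=r$. Set $b_{il}=r_*^{-1}\log(1/\vartheta)$.

Finally set $b_{i,i-1}=b$, where $b$ is chosen below. All remaining off-diagonal coefficients are zero. Then
\[
S_i=\sigma_i{\rm e}^{-R_i},\qquad\sigma_i=\hat\sigma_i\,{\rm e}^{-bR_{i-1}}\le1,
\]
where $\hat\sigma_i$ is the factor due to the backgrounds. By Theorem \ref{th4.1} and the three properties, there is $L$ such that, for large $t$,
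\begin{equation}\label{6.3}
\hat\sigma_i\le2\vartheta\ \ \text{if }L\le|y|\le\tfrac54t,\ y\notin t\N;\qquad\hat\sigma_i\ge\tfrac12\vartheta^6\ \ \text{if }|y|\ge\tfrac12t .
\end{equation}
Also, for each $\ell$, $\hat\sigma_i\to1$ uniformly on $\{y_1\ge(1-\ep)t-\ell,\ |y_2|\le\ell\}$ as $t\to\infty$.

\medskip
{\it Step 3: Upper and lower estimates for one relay}. The initial data of the relays will be at most $1$ and supported in $|x|\le1$. Below, $s$ is large, uniformly with respect to such data, and $T\le\infty$. By Lemma \ref{l2.1} and comparison with exponentials, there is $C_1\ge1$ such that
\begin{equation}\label{6.4}
I_i\le C_1,\qquad I_i\le C_1\exp\{-\tfrac52|y|+\tfrac{41}{16}t\}.
\end{equation}
We call relay $i$
\begin{itemize}
\item {\it active} at time $t$ if $I_i(t,y)\ge{\rm e}^{-\ep t}$ for some $y\in t\N$;
\item {\it quiet} on an interval if $I_i(t,\cdot)\le{\rm e}^{-\ep t}$ on $t\N$ for all $t$ in that interval;
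\item {\it dormant} at time $t$ if $I_i(t,y)\le\exp\{-2(|y|-t)-t/20\}$ for all $y$.
\end{itemize}

{\bf (a)} {\it A relay which is dormant at time $s$ is not active at any time in $[s,K^3s)$.}

Indeed, $\exp\{-2(y\cdot e-t)-s/20\}$ is an upper solution for each unit vector $e$. So on $t\N$ we have $I_i\le{\rm e}^{4\ep t-s/20}$, which is less than ${\rm e}^{-\ep t}$ for $t<K^3s$.

\smallskip
{\bf (b)} {\it If relay $i$ is quiet on $[s,T]$, then $R_i(t,y)\le{\rm e}^{-\ep t/100}$ for $Ks\le t\le T$ and $|y|\ge t/10$.}

\smallskip
{\bf (c)} {\it If $\sigma_i\le2\vartheta$ on $t\N$ for all $t\in[s,T]$, then relay $i$ is dormant at every time in $[Ks,T]$.}

\smallskip
To prove (b) and (c), take $0<p\le\frac12$ and
\[
z=C_1\exp\{p(2s-y\cdot e)+(p^2/4+2\vartheta)(t-s)\},\qquad t\ge s.
\]
This is an upper solution wherever $\sigma_i\le2\vartheta$. By (\ref{6.4}), it exceeds $I_i$ for $|y|\le2s$. It also exceeds $I_i$ on $|y|=\frac54t$, where $z\ge C_1{\rm e}^{-9t/16}$. In case (b) take $p=\ep/2$; then $z\ge{\rm e}^{-\ep t}\ge I_i$ on $t\N$. In case (c) take $p=\frac12$. In both cases (\ref{6.3}) and the comparison principle give
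\begin{equation}\label{6.5}
I_i\le C_1\exp\{p(2s-|y|)+(p^2/4+2\vartheta)t\},\qquad s\le t\le T,\ \ |y|\le\tfrac54t .
\end{equation}

In case (b) we have $p^2/4+2\vartheta\le p/20$. Let $t\ge Ks$, $|y|\ge t/10$ and $\tau\le t$. If $|y|\le\frac54\tau$, then $\tau\ge s$ and (\ref{6.5}) gives $I_i(\tau,y)\le C_1{\rm e}^{-\ep t/50}$. Otherwise (\ref{6.4}) gives $I_i(\tau,y)\le C_1{\rm e}^{-9|y|/20}$. Integration in $\tau$ proves (b).

In case (c), let $t\ge Ks$. Use (\ref{6.5}) for $|y|\le\frac54t$ and (\ref{6.4}) elsewhere. Both give
\[
I_i\le C_1\exp\{-2(|y|-t)-t/16+t/100\},
\]
and (c) follows.

\smallskip
The lower estimates use $R_i^\flat(t,y)=\min_{|y'-y|\le1}R_i(t,y')$.

\smallskip
{\bf (d)} {\it For $0<\gamma<1$ there are $\ell,\delta_\gamma>0$, depending only on $\gamma$, with the following property. Let $|v|\le1$ and $Y(t)=Y(t_0)+(t-t_0)v$. If $\sigma_i-\mu\ge|v|^2+2\gamma$ for $|y-Y(t)|\le\ell$ and $t_0\le t\le t_1$, then}
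\[
R_i^\flat(t,Y(t))\ge\delta_\gamma\min\{1,\ {\rm e}^{\gamma(t-t_0)}R_i^\flat(t_0,Y(t_0))\},\qquad t_0+1\le t\le t_1 .
\]

By Lemma \ref{l2.1} with $T=0$,
\[
\partial_tR_i-\tfrac14\Delta R_i\ge\sigma_i(1-{\rm e}^{-R_i})-\mu R_i\ge-R_i .
\]
Choose $\ell\ge2$ so that the principal Dirichlet eigenfunction $\chi$ of $-\frac14\Delta$ in $B_\ell$ has eigenvalue at most $\gamma/2$. The function
\[
a(t)\,{\rm e}^{-2v\cdot(y-Y(t))}\chi(y-Y(t))
\]
is a lower solution as long as it is at most $\gamma$ and $a'\le\gamma a$. By the heat kernel estimate, $R_i(t_0+1,\cdot)\ge c\,R_i^\flat(t_0,Y(t_0))$ on $B_\ell(Y(t_0+1))$, with $c=c(\ell)>0$. So we may take for $a(t)$ a small multiple of the minimum in (d). This proves (d).

\smallskip
{\bf (e)} {\it There is $\delta_0>0$, independent of $b$, with the following property. Suppose that relay $i-1$ is quiet on $[s/K,T]$ and relay $i$ is active at time $s$. Then, for $Ks\le t\le T$, we have $R_i(t,\cdot)\ge\delta_0$ on $tP\N$ and at some point $(y_1,0)$ with $y_1\ge\frac9{10}t$.}

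By (b) and (\ref{6.1}), $R_{i-1}\le{\rm e}^{-\ep t/100}$ on $\mathcal C\cap\{y_1\ge t/2\}$ for $s\le t\le T$. Hence, by Step 2, for these times
\begin{align}
\sigma_i-\mu&\ge1-\ep/2&&\text{on }\{y_1\ge(1-\ep)t-\ell,\ |y_2|\le\ell\},\label{6.6}\\
\sigma_i-\mu&\ge\vartheta^6/4&&\text{on }\mathcal C\cap\{y_1\ge t/2\}.\label{6.7}
\end{align}
Let $y^0\in s\N$ be a point where $I_i(s,y^0)\ge{\rm e}^{-\ep s}$. By evenness we may take $y^0_1>0$. Put $t_0=(1+\ep)s$ and $y^1=(|y^0|+4\ep s,\,0)$. Then $t_0\le|y^1|\le2s$ and $|y^1-y^0|\le5\ep s$. The potential of relay $i$ lies in $[-1,1]$, so (\ref{2.3}) gives
\[
R_i^\flat(t_0,y^1)\ge{\rm e}^{-C_0\ep s}
\]
with an absolute constant $C_0$. We fix $K=\max\{200,\,4C_0+8\}$.

Let $Y(t)=y^1+(t-t_0)(1-\ep,0)$, so that $Y_1(t)\ge(1-\ep)t$. By (\ref{6.6}), we can apply (d) with $\gamma=\ep/2$, and obtain
\begin{equation}\label{6.8}
R_i^\flat(t,Y(t))\ge\delta_{\ep/2},\qquad(2+2C_0)s\le t\le T .
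\end{equation}
This gives the point on the axis.

Now let $Ks\le t\le T$ and $Z\in tP\N$, with $Z_1>0$. By (\ref{6.2}), $Y(t')=(Z_1,0)$ at a time $t'$ with
\[
(2+2C_0)s\le0.65\,t-2s\le t'\le0.97\,t .
\]
Move from $Y(t')$ to $Z$ at constant velocity during $[t',t]$. By (\ref{6.2}), the speed is at most $50\beta$, and a tube of fixed radius around this path lies in the region of (\ref{6.7}). Since $(50\beta)^2\le\vartheta^6/8$, we can apply (d) with $\gamma=\vartheta^6/16$. Together with (\ref{6.8}), this gives $R_i(t,Z)\ge\delta_0$, where $\delta_0$ depends only on $\ep$. So (e) holds.

\smallskip
We now choose $b=\delta_0^{-1}\log(1/\vartheta)$. The set $tP\N$ is the notch of relay $i+1$, written in the coordinates of relay $i$. Thus (e) gives $\sigma_{i+1}\le\vartheta$ on that notch, and (c) and (a) yield:

\smallskip
{\bf (f)} {\it If relay $i-1$ is quiet on $[s/K,T]$ and relay $i$ is active at time $s$, then relay $i+1$ is dormant and quiet throughout $[K^2s,T]$.}

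\smallskip
{\bf (g)} {\it If $I_i^0\not\equiv0$, relays $i-1$ and $i$ cannot both be quiet on a half-line of times.}

Otherwise (\ref{6.6}) holds for all large $t$. Apply (d) from the point $(t_0,0)$ at a large time $t_0$, with $v=(1-\ep,0)$. It gives $R_i(t,Y(t))\ge\delta_{\ep/2}$ for all large $t$. This contradicts (b).

\medskip
{\it Step 4: The iteration}. Call $(i,s',s)$ a {\it state} if $s'$ is large, $K^3s'\le s$, and
\begin{itemize}
\item relay $i-2$ is active at time $s'$, and relay $i$ is active at time $s$;
\item relay $i-3$ is quiet on $[s'/K,s]$ and dormant at time $s$.
\end{itemize}

We first choose data for which a state exists. Give relays $0$ and $2$ nonzero even data, and the other relays zero data. By (g), there are large $s'$ and $s\ge K^3s'$ such that relay $0$ is active at $s'$ and relay $2$ is active at $s$, both with strict inequality. Now give relays $1,3,4$ very small nonzero even data. The strict inequalities persist by continuous dependence. Also $I_4\le\kappa\,{\rm e}^{-2(|y|-t)}$, with $\kappa$ as small as we like. Hence $(2,s',s)$ is a state.

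Let $(i,s',s)$ be a state. Let $T\le\infty$ be the first time after $s$ at which relay $i-3=i+2$ is active. By (a), $T\ge K^3s$, and this relay is quiet on $[s'/K,T]$. Apply (f) to relay $i-2$. It shows that relay $i-1$ is dormant and quiet on $[K^2s',T]$, an interval which contains $[s/K,T]$. Apply (f) next to relay $i$. It shows that relay $i+1$ is dormant and quiet on $[K^2s,T]$. By (g), applied to relays $i+1$ and $i+2$, we have $T<\infty$. Therefore $(i+2,s,T)$ is again a state.

We obtain an infinite sequence of states, with times tending to infinity, in which every index $i$ occurs infinitely often. Take $e=z_0$, and note that $T_0(re)=(r,0)$. Let $0<\delta\le\delta_0$. For a state with $i=0$, (e) gives $X_0(t,e,\delta)\ge\frac9{10}t$ at $t=Ks$. For a state with $i=4$ and $s$ large, relay $0$ is quiet on $[K^2s,K^3s]$, so (b) gives $X_0(t,e,\delta)\le\frac1{10}t$ at $t=K^3s$. The theorem is proved. \hfill$\Box$

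\section{Discussion}

We have studied how strains that compete for the same hosts invade a territory. The results can be read as follows.

\smallskip
{\bf (A)} On a periodic line, or in a homogeneous isotropic habitat, the epidemic splits into at most $N$ successive waves.

(I) Each wave is carried by one strain, and no strain produces two waves. The order, the speeds and the final size do not depend on the initial outbreaks.

(II) The speed of a wave is not determined by the hosts just ahead of it. It depends on all earlier waves, and this history is summarized by one number per strain, the decay rate $\lambda_{k,j}$.

(III) This memory can change the outcome. In the example of Section 5, it lets one more strain spread, and it almost doubles the fraction of hosts that escape infection, compared with the local rule.

\smallskip
{\bf (B)} With anisotropic movement in the plane, the fronts need not be nested. A strain can then block another which advances in a different direction. The range of a strain, divided by $t$, may oscillate for ever, although the habitat is homogeneous and every $S_k$ and $R_k$ is monotone in time at each point.

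\smallskip
{\bf (C)} Some hypothesis about ties is needed in Theorem \ref{th4.1}. Let strains 1 and 2 have identical constant coefficients and total cross-immunity, and be unaffected by other strains. If $I_2^0=\kappa I_1^0$, then $R_2=\kappa R_1$, while $R_1+R_2$ tends to a level independent of $\kappa$. A slower third strain which is affected only by strain 1 then meets a susceptible density that depends on $\kappa$, and in general so does its speed.

\smallskip
{\bf (D)} Several questions are not settled here. We do not describe what happens at a general tie, and we locate the fronts only up to $o(t)$. Our proofs use the monotonicity of $S_k$ in time, so they do not cover births or mobile susceptible hosts. The example of Section 6 uses many strains and specially chosen data, and we do not know the smallest $N$ for which spreading speeds can fail to exist.

\end{document}
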